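# Sharp nonlinear smoothing for dispersive equations: two criteria and the exact gain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a sharp, corrected form of the nonlinear smoothing criterion of Correia and Silva, and a second criterion that reaches endpoint exponents. Neither assumes well-posedness. We then determine the exact gain of regularity for a general class of dispersive equations. In this class the Correia–Oliveira–Silva conjecture holds, in general with its endpoint, except for quartic equations on the line. It is false for quartic KdV. For the gauged derivative NLS we raise the maximal gain from less than half a derivative to one derivative, which is optimal.

## 1. Introduction

### Setting

On $\mathbb R^d$ consider
$$u_t+iL(D)u=\mathcal N[u,\dots,u],\qquad \widehat{\mathcal N[u_1,\dots,u_k]}(\xi)=\int_{\Gamma_\xi}m\prod_{j=1}^k\hat u_j(\xi_j)^{\iota_j}.\tag{1}$$
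Here $k\ge2$, $\iota_j=\pm$, $z^+=z$, $z^-=\bar z$, and $\Gamma_\xi=\{\sum\iota_j\xi_j=\xi\}$. The symbols $L,m$ are measurable and polynomially bounded, and $L$ is real. Put $G(t)=e^{-itL(D)}$ and $\Phi=L(\xi)-\sum\iota_jL(\xi_j)$. The profile $v=G(-t)u$ satisfies
$$v(t)=u_0+\int_0^t\mathcal N_{t'}[v,\dots,v]\,dt',$$
where $\mathcal N_t$ has symbol $e^{it\Phi}m$. Our solutions are fixed points of this equation. For rough functions the integral is defined by continuity from functions with compact Fourier support.

We say that **smoothing of order $\varepsilon$ holds on $H^s$** if for every $R$ there is $T>0$ such that solutions with $\|u_0\|_{H^s}\le R$ exist on $[0,T]$, and $u_0\mapsto u-G(t)u_0$ is Lipschitz from this ball to $C([0,T];H^{s+\varepsilon})$. We say that it **fails** if this map is not even bounded into $L^\infty([0,T];H^{s+\varepsilon})$, for any $R,T>0$.

For $F=(F_1,\dots,F_k)$ with $F_j\ge0$, write $\|F_j\|_s=\|\langle\xi\rangle^sF_j\|_{L^2}$ and
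$$\mathcal T_\sigma F(\xi)=\int_{\Gamma_\xi}\frac{|m|}{\langle\Phi\rangle^{\sigma}}\prod F_j(\xi_j),\qquad \mathcal T^{\alpha,M}F(\xi)=\int_{\Gamma_\xi\cap\{|\Phi-\alpha|<M\}}|m|\prod F_j(\xi_j).$$

### Previous results

Correia and Silva [CS, Theorem 1 and Remark 2] state that smoothing of order $\varepsilon$ follows from three hypotheses:

- local well-posedness with persistence of regularity;
- boundedness of $\mathcal T_\sigma$ from $H^s$ to $H^{s+\varepsilon}$;
- the bound $(|\alpha|+M)^\gamma M^\beta$ for the norm of $\mathcal T^{\alpha,M}$ on $H^s$, where $\beta+\gamma<1$ and $\sigma+\gamma<1$.

Their main case is $\gamma=0^+$, $\beta=\frac12^+$.

Correia, Oliveira and Silva [COS] and Correia and Leite [CL] developed related criteria in Bourgain spaces. For dispersion of order $\ell$, a nonlinearity of degree $k\ge3$ with $n$ derivatives, and a flow that is analytic for $s>s_0$, [COS, Conjecture 1] predicts smoothing of every order
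$$\varepsilon<\min\{(k-1)(s-s_0),\ \ell-n-1\}.$$
These papers prove this for many equations, always with strict inequality. Quartic KdV is left open in [COS, Remark 4]. A gain of exactly one derivative was known for mKdV when $s\ge3/4$ [LS], and for planar mZK when $s\ge1$ [LPS]. For NLS at higher regularity see [BPSS].

### New results

For $\beta,\gamma\ge0$ define the maximal operator
$$\mathcal T^*F(\xi)=\sup_{\alpha\in\mathbb R,\ M\ge1}\frac{\mathcal T^{\alpha,M}F(\xi)}{(|\alpha|+M)^\gamma M^\beta}.$$

**Theorem 1.** *Let $s\in\mathbb R$ and $\varepsilon\ge0$.*

*(a) Suppose that $\beta+\gamma<1$, $\sigma+\gamma\le1$, and*
$$\|\mathcal T^*F\|_s+\|\mathcal T_\sigma F\|_{s+\varepsilon}\lesssim\prod\|F_j\|_s.\tag{2}$$
*Then (1) has an analytic local flow on $H^s$, with smoothing of order $\varepsilon$.*

*(b) If $\sigma\le1/2$, the bound on $\mathcal T_\sigma$ alone gives the same conclusion.*

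*(c) For every $\gamma\in[0,1/2)$ and $\sigma>1-\gamma$ there are $s,\varepsilon>0$ and an equation (1) with $m\ge0$ for which smoothing of order $\varepsilon$ fails on $H^s$, although:*

- *it is locally well-posed in $H^s$, with persistence of regularity;*
- *(2) holds with $\beta=0$;*
- *$\|\mathcal T^{\alpha,M}F\|_s\lesssim M^{1/2}\prod\|F_j\|_s$ for all $\alpha$ and all $M\ge1$.*

Part (a) removes the well-posedness hypothesis of [CS] and reaches the line $\sigma+\gamma=1$, which is optimal by (c). It also places the supremum over $\alpha,M$ inside the norm. Some such change is necessary: taking $\gamma$ near $1/2$ in (c) shows that Theorem 1 of [CS], as stated in the arXiv version, is false for each $\sigma\in(1/2,1)$. The reason is that the shift $\alpha$ in the normal form iteration depends on the frequencies. The usual Cauchy–Schwarz argument at fixed $\xi$ does give the maximal bound.

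The second criterion keeps the cancellation in the time integral. Say that $\mathrm P(s,\varepsilon)$ holds if
$$\sup_{\alpha\in\mathbb R,\ 0\le t\le1}\Big\|\int_0^te^{i\alpha t'}\mathcal N_{t'}[f_1,\dots,f_k]\,dt'\Big\|_{H^{s+\varepsilon}}\lesssim\prod\|f_j\|_{H^s}$$
for time-independent $f_j$ with compact Fourier support.

**Theorem 2.** *Let $\varepsilon>0$. Suppose that $\mathrm P(s,\varepsilon)$ holds, and that $\mathrm P(s',0)$ holds for some $s'<s$. Then (1) has an analytic local flow on $H^s$, with smoothing of order $\varepsilon$.*

Since $|\int_0^te^{it'(\Phi+\alpha)}dt'|\lesssim\langle\Phi+\alpha\rangle^{-1}$, dyadic summation gives, for $\beta<1$,
$$\sup_\alpha\|\mathcal T^{\alpha,M}F\|_{s+\varepsilon}\lesssim M^\beta\prod\|F_j\|_s\ \ (M\ge1)\quad\Longrightarrow\quad\mathrm P(s,\varepsilon).\tag{3}$$
The frequency-restricted estimates of [COS, CL] imply the left side, by Cauchy–Schwarz.

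We now compute the exact gain for
$$u_t+iL(D)u=Q(D)(u^p\bar u^q),\qquad k=p+q\ge3.\tag{4}$$
We assume the following.

- $L$ is a real homogeneous polynomial of degree $\ell\ge2$, and $\nabla L\ne0$ away from $0$.
- If $d\ge2$, the Hessian of $L$ has rank at least $2$ away from $0$.
- $Q\neq0$ is a homogeneous polynomial of degree $n\le\ell-2$.

Put $s_c=\frac d2-\frac{\ell-n}{k-1}$ and
$$\varepsilon_1=\ell-n-1,\qquad\varepsilon_2=(k-1)(s-s_c),\qquad
\varepsilon_3=\begin{cases}2s+\frac\ell2-n-1,&d=1,\ k=3,\\ 2s+\ell-n-\frac32,&d=1,\ k\ge4,\\ +\infty,&d\ge2.\end{cases}$$
Let $\varepsilon_*=\min\{\varepsilon_1,\varepsilon_2,\varepsilon_3\}$. For $d=1$ and $k\ge5$ the term $\varepsilon_3$ can be omitted: it is at least $\varepsilon_1$ when $s\ge1/4$, and at least $\varepsilon_2$ when $s\le1/4$.

**Theorem 3.** *Suppose that $s>-n/2$ and $\varepsilon_*>0$.*

*(a) Equation (4) has smoothing of every order $\varepsilon\le\varepsilon_*$ on $H^s$. In the single case $d\ge2$, $k=3$, $s=\frac{d-1}2$, we require $\varepsilon<\varepsilon_*$.*

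*(b) Suppose that $\ell$ is odd, or that $p\ge2$ and $q\ge1$. Then smoothing fails for every $\varepsilon>\varepsilon_*$. For real equations such as gKdV and gZK, it fails already for real data.*

**Theorem 4.** *In each case below, smoothing holds for $\varepsilon\le\varepsilon_*$ and fails for $\varepsilon>\varepsilon_*$.*

*(a) The mZK equation $u_t+\partial_{x_1}\Delta u=\partial_{x_1}(u^3)$ on $\mathbb R^2$, with $s>1/4$ and $\varepsilon_*=\min\{2s-\frac12,1\}$.*

*(b) The gauged derivative NLS $iw_t+w_{xx}=-iw^2\bar w_x-\frac12|w|^4w$ on $\mathbb R$, with $s>1/2$ and $\varepsilon_*=\min\{2s-1,1\}$.*

The table compares these results with the best I know of that cover the whole range $\varepsilon_*>0$.

| Equation | Exact gain $\varepsilon_*$ | Previously |
|---|---|---|
| quartic KdV | $\min\{3s+\frac12,2s+\frac12,1\}$ | $\varepsilon<\min\{3s+\frac12,s+\frac12,1\}$ [COS] |
| gauged dNLS | $\min\{2s-1,1\}$ | $\varepsilon<\min\{2s-1,\frac12\}$ [EGT, CS] |
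| quintic NLS, $d=1$ | $\min\{4s,1\}$ | $\varepsilon<\min\{4s,\frac12\}$ [EGT] |
| cubic NLS, $d=1$ | $\min\{2s,1\}$ | $\varepsilon<\varepsilon_*$ [CS] |
| mKdV, planar mZK | $\min\{2s-\frac12,1\}$ | $\varepsilon<\varepsilon_*$ [CS, COS] |
| NLS ($d\ge2$), gZK ($d\ge3$), gKdV ($k\ge5$) | $\min\{(k-1)(s-s_c),1\}$ | $\varepsilon<\varepsilon_*$ [COS, CL] |

For quartic KdV one has $s_0=-1/6$, so the conjectured gain is $\min\{3s+\frac12,1\}$. **The conjecture of [COS] is therefore false for $0<s<1/4$.**

I do not decide the endpoint excluded in Theorem 3(a), and I do not treat the weighted KdV result of [CS].

**Notation.** Frequency scales are dyadic numbers $\ge1$. *Block $N$* is the set $\{N/2<|\xi|\le N\}$, or $\{|\xi|\le1\}$ if $N=1$. The sharp projection to it is $P_N$.

## 2. Proof of Theorem 1(a) and (b)

Part (b) follows from (a) with $\beta=0$ and $\gamma=\sigma=1/2$, because $\mathcal T^{\alpha,M}F\lesssim(|\alpha|+M)^{1/2}\mathcal T_{1/2}F$. (Kishimoto [K] uses the bound on $\mathcal T_{1/2}$ as part of a criterion for existence and uniqueness.)

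For (a) we may assume $\sigma=1-\gamma$. For functions on $\mathbb R$ put
$$\|g\|_*=\sup_{\alpha\in\mathbb R,\ M\ge1}(|\alpha|+M)^{-\gamma}M^{-\beta}\int_{|\tau-\alpha|<M}\langle\tau\rangle|g(\tau)|\,d\tau.$$

**Lemma 5.** *The following hold.*

1. $\|g\|_{L^1}\lesssim\|g\|_*$.
2. $\int_{|\tau-\alpha|<M}|g|\lesssim|\alpha|^{\gamma-1}M^\beta\|g\|_*$ *if* $|\alpha|\ge2M\ge2$.
3. $\||g|*|h|\|_*\lesssim\|g\|_*\|h\|_*$.
4. $\int\langle\tau-\alpha\rangle^{-1}|g|\,d\tau\lesssim\langle\alpha\rangle^{\gamma-1}\|g\|_*$.

*Proof.* Item 1 follows by summing $M^{\beta+\gamma-1}$ over dyadic $M$. Item 2 is immediate.

For item 3 put $A=|\alpha|+M$. By symmetry it suffices to integrate $\langle\tau_1+\tau_2\rangle|g(\tau_1)h(\tau_2)|$ over $|\tau_1+\tau_2-\alpha|<M$, $|\tau_1|\ge|\tau_2|$. There
$$\langle\tau_1+\tau_2\rangle\lesssim\min\{A,\langle\tau_1\rangle\}\lesssim\frac{A\langle\tau_1\rangle}{A+|\tau_2|}.$$
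The $\tau_1$ integral is thus $\lesssim A(A+|\tau_2|)^{\gamma-1}M^\beta\|g\|_*\le A^\gamma M^\beta\|g\|_*$. Now apply item 1 to $h$.

For item 4, item 1 handles the case $|\alpha|\le4$ and the region $|\tau-\alpha|\ge|\alpha|/4$. On the rest, use item 2 and sum $M^{\beta-1}$ over dyadic $M$. ∎

Let $X$ be the Banach space of functions with $\hat v(t,\xi)=\int e^{it\tau}g(\tau,\xi)d\tau$, normed by
$$\|v\|_X=\|F_v\|_s,\qquad F_v(\xi)=\|g(\cdot,\xi)\|_*.$$
By item 1, $X\subset C(\mathbb R;H^s)$.

Let $T\le1$ and rescale $[0,T]$ to $[0,1]$. This replaces $(\Phi,m)$ by $(T\Phi,Tm)$. Fix $\chi\in C_c^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$. Let $J[v_1,\dots,v_k]$ be $\chi(t)$ times the rescaled Duhamel integral.

Let $v_j\in X$ and $F_j=F_{v_j}$. By item 3, for fixed frequencies,
$$\prod\hat v_j(t,\xi_j)^{\iota_j}=\int e^{it\tau}H(\tau)\,d\tau,\qquad\|H\|_*\lesssim\prod F_j(\xi_j).$$
The rescaled nonlinearity has time transform $h(\tau,\xi)=T\int_{\Gamma_\xi}mH(\tau-T\Phi)$. We claim that, for some $\theta>0$,
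$$\int_{|\tau-\alpha|<M}|h(\tau,\xi)|\,d\tau\lesssim T^\theta A^\gamma M^\beta\,(\mathcal T^*F+\mathcal T_\sigma F)(\xi),\qquad A=|\alpha|+M.\tag{5}$$
For $K\ge1$, the definition of $\mathcal T^*$ gives
$$T\int_{\Gamma_\xi\cap\{|T\Phi-\alpha|<K\}}|m|\prod F_j\le T^{1-\beta-\gamma}(|\alpha|+K)^\gamma K^\beta\,\mathcal T^*F(\xi).$$
Split $\Gamma_\xi$ into three regions.

- Where $|T\Phi-\alpha|<2M$, item 1 gives the contribution $T^{1-\beta-\gamma}A^\gamma M^\beta\mathcal T^*F$.
- Where $2M\le|T\Phi-\alpha|<4A$, item 2 bounds the dyadic piece $|T\Phi-\alpha|\sim K$ by $T^{1-\beta-\gamma}A^\gamma M^\beta K^{\beta+\gamma-1}\mathcal T^*F$. These bounds are summable.
- Where $|T\Phi-\alpha|\ge4A$, we have $|T\Phi-\alpha|\sim\langle T\Phi\rangle\ge T\langle\Phi\rangle$. Item 2 gives $T^\gamma M^\beta\mathcal T_\sigma F$. If $\gamma=0$, we instead continue the preceding dyadic sum over all $K$.

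This proves (5), which is a bound for $\|\langle\tau\rangle^{-1}h(\cdot,\xi)\|_*$.

The Fourier transform of $\chi(t)\int_0^te^{i\lambda t'}dt'$ is
$$O\big(\langle\lambda\rangle^{-1}(\langle\tau-\lambda\rangle^{-3}+\langle\tau\rangle^{-3})\big).\tag{6}$$
Since $\|\langle\tau\rangle^{-3}\|_*<\infty$, items 1 and 3, together with (5) and (2), give
$$\|J[v_1,\dots,v_k]\|_X\lesssim T^\theta\prod\|v_j\|_X.$$
For small $T=T(R)$, the map $v\mapsto\chi u_0+J[v,\dots,v]$ is therefore a contraction on a ball of $X$. Its fixed point is Lipschitz and real-analytic in $u_0$.

Finally, $|\int_0^te^{it'(T\Phi+\tau)}dt'|\lesssim\langle T\Phi+\tau\rangle^{-1}$ for $0\le t\le1$. By item 4,
$$\sup_{0\le t\le1}|\hat J(t,\xi)|\lesssim\int_{\Gamma_\xi}T\langle T\Phi\rangle^{\gamma-1}|m|\prod F_j\le\mathcal T_\sigma F(\xi).$$
By (2) and dominated convergence, $J$ is bounded from $X^k$ to $C([0,1];H^{s+\varepsilon})$. Multilinearity gives the Lipschitz estimate. ∎

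## 3. Proof of Theorem 2

**Step 1: decay in $\alpha$.** Take $\psi\in C_c^\infty(-3,3)$ with $\psi=1$ on $[-2,2]$. For $\|f_j\|_{H^s}\le1$ put
$$h(\alpha)=\int\psi(t)e^{-i\alpha t}\mathcal N_t[f_1,\dots,f_k]\,dt.$$
Since $\mathcal N_{t+t_0}[f]=G(-t_0)\mathcal N_t[G(t_0)f]$, both hypotheses extend to subintervals of $[-3,3]$. After an integration by parts they apply to $h$.

Write $h=\sum_Nh_N$, where $h_N$ collects the interactions whose largest input block is $N$. By telescoping, $h_N$ is a sum of at most $k$ terms, each with one input $P_Nf_j$ and all inputs at frequencies $\le N$. Hence
$$\|h_N\|_{H^{s+\varepsilon}}\lesssim1,\qquad\|h_N\|_{H^{s'}}\lesssim N^{s'-s}.$$
Interpolation gives $\|h_N\|_{H^s}\lesssim N^{-\delta}$ for some $\delta>0$. As $L$ and $m$ are polynomially bounded, one integration by parts in $t$ also gives $\|h_N(\alpha)\|_{H^s}\lesssim N^C\langle\alpha\rangle^{-1}$. Taking a weighted geometric mean and summing in $N$, we get
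$$\|h(\alpha)\|_{H^s}\lesssim\langle\alpha\rangle^{-\theta}\quad\text{for some }\theta\in(0,1).$$

**Step 2: contraction.** Let $W$ consist of the functions $v(t)=\int e^{i\lambda t}g(\lambda)d\lambda$, with norm $\|g\|_{L^1(\mathbb R;H^s)}$. Working in $W$ is suggested by the transference principle [Tao, Lemma 2.9]. For $T\le1$ put
$$J[v_1,\dots,v_k]=\chi(t/T)\int_0^t\mathcal N_{t'}[v_1,\dots,v_k]\,dt'.$$
For $v_j=e^{i\lambda_jt}f_j$ and $\lambda=\sum\iota_j\lambda_j$,
$$J=\frac1{2\pi}\int h(\alpha)\Big(\chi(t/T)\int_0^te^{i(\alpha+\lambda)t'}dt'\Big)d\alpha.$$
By (6) and scaling, the Fourier transform of the bracket has $L^1$ norm $\lesssim\min\{T,|\alpha+\lambda|^{-1}\}$. By Hölder's inequality with exponent $2/\theta$,
$$\|J\|_W\lesssim\int\langle\alpha\rangle^{-\theta}\min\{T,|\alpha+\lambda|^{-1}\}\,d\alpha\lesssim T^{\theta/2},$$
uniformly in $\lambda$. Minkowski's inequality in $\lambda_1,\dots,\lambda_k$ now gives
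$$\|J[v_1,\dots,v_k]\|_W\lesssim T^{\theta/2}\prod\|v_j\|_W.\tag{7}$$
Also $\|\chi(t/T)u_0\|_W\lesssim\|u_0\|_{H^s}$ uniformly in $T$. We obtain a solution in $W$ by contraction, Lipschitz and analytic in $u_0$.

**Step 3: smoothing.** For any operator satisfying $\mathrm P(s,\varepsilon)$, Minkowski's inequality gives
$$\Big\|\int_0^t\mathcal N_{t'}[v_1,\dots,v_k]\,dt'\Big\|_{C([0,1];H^{s+\varepsilon})}\lesssim\prod\|v_j\|_W.\tag{8}$$
Continuity in $t$ follows by density. Applying (8) to solutions and their differences proves the theorem. ∎

**Remark (persistence).** Applied on short intervals, (7) gives uniqueness among profiles that are locally restrictions of elements of $W$. Suppose the hypotheses hold at every regularity $\ge s$ with the same $\varepsilon$. If $u_0\in H^r$ with $s<r\le s+\varepsilon$, smoothing gives $u\in C([0,T];H^r)$. By uniqueness, $u$ is locally in time the solution constructed in $H^r$. Iterating, all higher regularity persists on $[0,T]$. In particular, for the classical equations our flow is the usual one.

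## 4. Picard iterates and the proof of Theorem 1(c)

The contraction arguments give, for small data $f$ on a fixed time interval, an expansion
$$v(t)=f+\sum_{\nu\ge2}A_\nu(t)f,\qquad\|A_\nu(t)f\|_{H^s}\le(C\|f\|_{H^s})^\nu,$$
where $A_\nu$ is homogeneous of degree $\nu$ over $\mathbb R$. As in ill-posedness arguments (cf. [BT]), we disprove estimates by testing one term.

**Lemma 6.** *Suppose $\|v(t)-f\|_{H^{s+\varepsilon}}\le C$ for all small $f\in H^s$ and all $t$ in some set of times. Then for all $\nu$ and all $\varepsilon'<\varepsilon$, we have $\|A_\nu(t)f\|_{H^{s+\varepsilon'}}\lesssim\|f\|_{H^s}^\nu$ uniformly on that set.*

*Proof.* Let $\|f\|_{H^s}=1$ and set $A_1=0$. Fix $\delta>0$ and an integer $r$. For large $N$, use the data $jN^{-\delta}f$ with $1\le j\le r$. We get
$$\Big\|\sum_{\nu\le r}j^\nu N^{-\delta\nu}P_NA_\nu f\Big\|_{H^s}\lesssim N^{-\varepsilon}+N^{-\delta(r+1)}.$$
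The Vandermonde matrix $(j^\nu)$ is invertible. For large $r$ it follows that $\|P_NA_\nu f\|_{H^s}\lesssim N^{\delta\nu-\varepsilon}$. Choose $\delta\nu<\varepsilon-\varepsilon'$ and sum in $N$. ∎

**The example.** Take $d=1$, $L(\xi)=\langle\xi\rangle$, $k=2$ and $(\iota_1,\iota_2)=(+,-)$, so that $\xi=\xi_1-\xi_2$. Let $m$ be the indicator of the set where $\xi_1\ge1$, $\xi\xi_2<0$, and the ratio of any two of $|\xi|,|\xi_1|,|\xi_2|$ is at most $100$. On this set
$$\Phi=\begin{cases}2|\xi|+O(|\xi|^{-1}),&\xi<0<\xi_2,\\ 2|\xi_2|+O(|\xi|^{-1}),&\xi_2<0<\xi.\end{cases}\tag{9}$$
Put $s=\frac12-\gamma>0$ and $\varepsilon=s+\sigma-\frac12$. Since $\sigma>1-\gamma$, we have $\varepsilon>2s$.

**The hypotheses hold.** If one of $\xi,\xi_1,\xi_2$ is confined to a set of measure $\mu$, Cauchy–Schwarz bounds $\iint F_0(\xi)F_1(\xi_1)F_2(\xi_2)$ by $\mu^{1/2}\prod\|F_j\|_{L^2}$. By (9), the condition $|\Phi-\alpha|<M$ gives $\mu\lesssim M$ in each of the two cases. On the block $|\xi|\sim N$ we have $\mu\lesssim N$. Thus for every real $r$,
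$$\|\mathcal T^{\alpha,M}F\|_{2r}\lesssim M^{1/2}\prod\|F_j\|_r,\qquad\|\mathcal T_0F\|_{2r-1/2}\lesssim\prod\|F_j\|_r.$$
The first bound gives the stated estimate for $\mathcal T^{\alpha,M}$. By (3) it also gives $\mathrm P(r,r)$ for all $r\ge0$. Theorem 2 and the remark then give well-posedness in $H^s$ with persistence.

Since $\langle\Phi\rangle\sim\langle\xi\rangle$, we have $\mathcal T_\sigma F\lesssim\langle\xi\rangle^{-\sigma}\mathcal T_0F$ and, with $\beta=0$, $\mathcal T^*F\lesssim\langle\xi\rangle^{-\gamma}\mathcal T_0F$. So the second bound gives (2).

**Smoothing fails.** Let $\hat f=N^{-s-1/2}\mathbf 1_{[N,4N]}$, so $\|f\|_{H^s}\sim1$. The quadratic term $A_2f$ has only negative frequencies, so it cannot occupy the first slot of $\mathcal N$. Hence $A_3(t)f=\int_0^t\mathcal N_{t'}[f,A_2(t')f]dt'$.

Write $\eta=\eta_1-\eta_2<0$ for the inner frequency and $\xi=\xi_1-\eta$. Let $m',\Phi'$ be the inner symbol and phase. Then
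$$\widehat{A_3(t)f}(\xi)=\iint mm'\hat f(\xi_1)\hat f(\eta_1)\hat f(\eta_2)\int_0^te^{it'\Phi}\,\frac{e^{-it'\Phi'}-1}{-i\Phi'}\,dt'\,d\eta_1d\eta_2.$$
By (9), both $\Phi$ and $\Phi'$ equal $2|\eta|+O(1/N)$, and $|\eta|\sim N$. The time integral therefore equals $\frac i{\Phi'}(t+O(1/N))$. For fixed $t>0$ and large $N$, its imaginary part is $\gtrsim t/N$ throughout the domain.

Also $mm'=1$ when $\xi_1,\eta_1\in[N,2N]$ and $\eta_2\in[3N,4N]$. So $\int\operatorname{Im}\widehat{A_3f}\,d\xi\gtrsim tN^{1/2-3s}$. Since the support lies in $|\xi|\sim N$,
$$\|A_3(t)f\|_{H^{s+\varepsilon'}}\gtrsim tN^{\varepsilon'-2s}.$$
Lemma 6 with $2s<\varepsilon'<\varepsilon$ shows that smoothing of order $\varepsilon$ fails, even at each fixed small time. ∎

## 5. Proof of Theorem 3(a)

### Free waves

Space-time norms are taken on $[0,1]\times\mathbb R^d$. A *unit wave* is $G(t)f$ with $\|f\|_{L^2}\le1$. For a unit wave $u$ in block $N$,
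$$\|u\|_{L^4}\lesssim N^{\frac{d-\ell}4}\ \ (d\ge2);\qquad\|u\|_{L^4}\lesssim N^{\frac{2-\ell}8},\quad\|u\|_{L^6}\lesssim N^{\frac{2-\ell}6}\ \ (d=1).\tag{10}$$
These are standard Strichartz estimates (cf. [KPV]). On the unit annulus, stationary phase gives kernel decay $|t|^{-1}$ if $d\ge2$, by the rank condition, and $|t|^{-1/2}$ if $d=1$. The $TT^*$ argument gives $L^4_{t,x}$ in the first case, and $L^8_tL^4_x$ and $L^6_{t,x}$ in the second. Then rescale. For $N=1$ use Bernstein's inequality.

If $u'$ is a unit wave with frequencies $|\eta|\le K\ll N$, then
$$\|uu'\|_{L^2}\lesssim K^{\frac{d-1}2}N^{\frac{1-\ell}2}.\tag{11}$$
For $d=1$, (11) also holds if both waves have frequencies $\lesssim N$ and $||\xi|-|\eta||\gtrsim N$ on their Fourier supports.

This is the bilinear estimate of [B, G]. To prove it, split the support of $\hat u$ into $d$ sets, on each of which some $|\partial_iL|\gtrsim N^{\ell-1}$. By Cauchy–Schwarz, $\|uu'\|_{L^2}^2$ is bounded by
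$$\sup_{\tau,\zeta}\int\delta\big(\tau-L(\zeta-\eta)-L(\eta)\big)\,d\eta,$$
with the integral restricted to the supports. In the variable $\eta_i$ there are at most $\ell$ roots, each with derivative $\gtrsim N^{\ell-1}$. The other variables contribute $K^{d-1}$.

**Lemma 7.** *There is $c_0>0$ with the following property. Let $u_1,\dots,u_{k+1}$ be unit waves in blocks $N=N_1\ge\dots\ge N_{k+1}$. For any signs put $I=\int_0^1|\int\prod u_j^{\pm}\,dx|\,dt$. If $d\ge2$ or $N_4\le c_0N$, then*
$$I\lesssim N^{1-\ell}(N_3N_4)^{\frac{d-1}2}\prod_{j\ge5}N_j^{d/2}.\tag{12}$$
*If $d=1$, then in all cases*
$$I\lesssim N^{1-\ell/2}\ \ (k=3),\qquad I\lesssim N^{3/2-\ell}\prod_{j\ge6}N_j^{1/2}\ \ (k\ge4).\tag{13}$$
*For indices with $N_j\le c_0N$, it suffices that $u_j$ have frequencies in $|\xi|\le N_j$.*

*Proof.* We may assume that $N$ is large. We may also assume $N_2\ge N/(2k)$, since otherwise $I=0$. Factors not mentioned below are estimated by $\|u_j\|_{L^\infty}\lesssim N_j^{d/2}$.

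If $d\ge2$, (10) extends (11) to $K\sim N$. Applying this to $u_1u_3$ and $u_2u_4$ gives (12).

Let $d=1$ and fix a small $c>0$. Let $r$ be the first index $\ge2$ with $N_{r+1}\le cN_r$, where $N_{k+2}=0$. Then $N_r>c_0N$ for $c_0=c^k/(2k)$.

When $r$ is odd we use a parity observation, familiar from quartic KdV. Cut the Fourier supports of $u_1,\dots,u_r$ into $O(1)$ intervals of length $cN_r$. A nonzero contribution requires $|\sum_{j\le r}\pm\xi_j|\le kcN_r$, with each $|\xi_j|\ge N_r/2$. If all these moduli were within $N_r/(4k)$ of $|\xi_1|$, a signed sum of an odd number of them would have size at least $N_r/4$. So two of the first $r$ waves have separated moduli, and (11) applies to that pair.

- If $r=2$, apply (11) to $u_1u_3$ and $u_2u_4$.
- If $r=3$, apply (11) to the separated pair, and to the remaining large wave times $u_4$.

Both cases give (12), which implies (13). They include all cases with $N_4\le c_0N$. In the remaining cases we obtain (13):

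- If $r=4$ and $k=3$, use $L^4$ four times.
- If $r=4$ and $k\ge4$, apply (11) to $u_1u_5$ and use $L^6$ for $u_2,u_3,u_4$.
- If $r=5$, apply (11) to the separated pair and use $L^6$ for the other three large waves.
- If $r\ge6$, use $L^6$ six times. ∎

**Lemma 8.** *Let $e_1\le\dots\le e_r$ be not all zero, with sum $E$, and let $E_+=\max\{E,0\}$. If $a_j\ge0$ and $\|a_j\|_{\ell^2}\le1$, then*
$$\sum_{N\ge K_1\ge\dots\ge K_r\ge1}\ \prod_jK_j^{e_j}a_j(K_j)\lesssim N^{E_+}.$$

*Proof.* Put $K_0=N$, $K_{r+1}=1$, $S_0=0$ and $S_j=e_1+\dots+e_j$. Then
$$N^{-E_+}\prod K_j^{e_j}=\prod_{j=0}^r(K_j/K_{j+1})^{S_j-E_+}.$$
The sequence $S_j$ is convex and nonconstant, so $S_j<E_+$ for $0<j<r$. If $E\ne0$, then $r$ of the exponents are negative, and the corresponding ratios determine all the $K_j$. The sum is then geometric. If $E=0$, then $r\ge2$. Fix the interior ratios, apply Cauchy–Schwarz to $a_1a_2$, and sum over the ratios. ∎

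### Verification of P(s, ε)

Let $0\le\varepsilon\le\varepsilon_*$. Pair with a test function in $H^{-s-\varepsilon}$, decompose all $k+1$ functions into blocks, and take absolute values inside the time integral. This removes $\alpha$.

Order the blocks as in Lemma 7, and let $N_0$ be the block of the test function. Since $2s+\varepsilon+n\ge0$, the weight multiplying $I$ is
$$\lesssim N_0^{2s+\varepsilon+n}\prod_{j=1}^{k+1}N_j^{-s}\lesssim N^{\varepsilon+n}\prod_{j\ge3}N_j^{-s}.$$
So it suffices to prove, for sequences with $\|a_j\|_{\ell^2}\le1$,
$$\sum_{N_1\sim N_2\ge\dots\ge N_{k+1}}N^{\varepsilon+n}\Big(\prod_{j\ge3}N_j^{-s}\Big)\,I\,\prod_{j}a_j(N_j)\lesssim1.\tag{14}$$

Where (12) applies, the coefficient of $\prod a_j$ is at most
$$N^{\varepsilon-\varepsilon_1}(N_3N_4)^{\frac{d-1}2-s}\prod_{j\ge5}N_j^{\frac d2-s}.$$
The exponents of $N_3,\dots,N_{k+1}$ are nondecreasing and sum to $\varepsilon_1-\varepsilon_2$. By Lemma 8, the sum over these variables is $\lesssim N^{\varepsilon-\min\{\varepsilon_1,\varepsilon_2\}}\le1$.

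Otherwise $d=1$ and $N_3\sim N_4\sim N$, and we use (13). For $k=3$ the coefficient is $\lesssim N^{\varepsilon-\varepsilon_3}\le1$. For $k\ge4$ it is at most
$$N^{\varepsilon-\varepsilon_3}N_5^{-s}\prod_{j\ge6}N_j^{\frac12-s}.$$
The exponents of $N_5,\dots,N_{k+1}$ sum to $\varepsilon_3-\varepsilon_2$. Lemma 8 gives $N^{\varepsilon-\min\{\varepsilon_2,\varepsilon_3\}}\le1$.

Cauchy–Schwarz in $N_1\sim N_2$ now proves (14), except when all exponents in Lemma 8 vanish. This happens in two situations.

- **$d\ge2$, $k=3$, $s=\frac{d-1}2$.** We lose a power of $\log N$, which is harmless for $\varepsilon<\varepsilon_*$.
- **$d=1$, $k\in\{3,4\}$, $s=0$.** For each value $N$ of the largest block, leave the part of each function in blocks $\le c_0N$ undecomposed. There are then $O(1)$ terms for each $N$. By (13) and the last sentence of Lemma 7, each is $\lesssim N^{\varepsilon-\varepsilon_3}a_1(N_1)a_2(N_2)$. So there is no loss.

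This proves $\mathrm P(s,\varepsilon)$ in the stated range. The same argument gives $\mathrm P(s',0)$ for $s'$ slightly below $s$. Theorem 2 finishes the proof. ∎

## 6. Proof of Theorem 3(b)

Suppose smoothing of order $\varepsilon$ does not fail, and let $\varepsilon'<\varepsilon$. Lemma 6 bounds $A_k(t)$ for small $t$. Polarization then gives
$$\Big\|\int_0^t\mathcal N_{t'}[f_1,\dots,f_k]\,dt'\Big\|_{H^{s+\varepsilon'}}\lesssim\prod\|f_j\|_{H^s}.\tag{15}$$
Indeed, for complex data, insert $\sum e^{i\theta_j}f_j$ and extract the Fourier coefficient of $e^{i\sum\iota_j\theta_j}$. For real data, polarize over $\mathbb R$ and complexify.

If $\ell$ is odd, $G(t)$ commutes with conjugation, so the signs $\iota_j$ in (15) may be changed freely. In all cases we may therefore assume $(\iota_1,\iota_2,\iota_3)=(+,+,-)$.

Take $\hat f_j=\mathbf 1_{E_j}$, with $\langle\xi\rangle\sim K_j$ on $E_j$, and let $E=\sum\iota_jE_j$. Suppose that $|t\Phi|\le1$ on $\prod E_j$, and that $|\xi|\sim N$ and $|Q(\xi)|\sim N^n$ on $E$. Then $\operatorname{Re}\int_0^te^{it'\Phi}dt'\ge t/2$. The convolution of the functions $\mathbf 1_{\iota_jE_j}$ has $L^2$ norm at least $|E|^{-1/2}\prod|E_j|$. So (15) implies
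$$t\,N^{n+s+\varepsilon'}|E|^{-1/2}\prod_j|E_j|^{1/2}K_j^{-s}\lesssim1.\tag{16}$$

Fix a unit vector $\omega$ with $Q(\omega)\ne0$ and a small $c>0$. Let $N\to\infty$ in the following choices.

1. Take $E_1=B(N\omega,1)$, $E_j=B(0,1)$ for $j\ge2$, and $t=cN^{1-\ell}$. Then (16) gives $\varepsilon'\le\varepsilon_1$.
2. Take $E_j=\iota_jB(N\omega,cN)$ and $t=cN^{-\ell}$. This gives $\varepsilon'\le\varepsilon_2$.
3. If $d=1$ and $k=3$, take $E_1=E_2=E_3=[N,N+N^{1-\ell/2}]$. The constant and linear terms in the Taylor expansion of $\Phi$ cancel, so $\Phi=O(1)$. With $t=c$ we get $N^{n+\varepsilon'-2s+1-\ell/2}\lesssim1$, that is, $\varepsilon'\le\varepsilon_3$.
4. If $d=1$ and $k=4$, add $E_4=[0,N^{1-\ell}]$ to the previous choice. Still $\Phi=O(1)$ and $|E|\sim N^{1-\ell/2}$. The left side of (16) acquires the factor $N^{(1-\ell)/2}$. Hence $\varepsilon'\le2s+\ell-n-\frac32=\varepsilon_3$.

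Thus $\varepsilon\le\varepsilon_*$. ∎

The fourth choice, three coherent wave packets and one very long wave, is the counterexample to the conjecture. It works at each fixed small time.

## 7. Proof of Theorem 4

### (a) The planar mZK equation

After the linear change of variables of [GH], $L$ is a multiple of $\xi^3+\eta^3$ and $Q$ is a multiple of $\xi+\eta$. Estimate (11) still holds, since it uses only $\nabla L\ne0$.

A unit wave in block $N$ satisfies $\|u\|_{L^4}\lesssim N^{-1/8}$. To see this, assume $|\xi|\sim N\gg1$ and restrict $\eta$ to block $K$.

- If $K\ge2$, the smoothly localized kernel is a product of two Airy kernels and is $O((NK)^{-1/2}|t|^{-1})$. So $TT^*$ gives the bound $(NK)^{-1/8}$.
- If $K=1$, use Bernstein's inequality and Plancherel in the second variable, then Minkowski's inequality and the one-dimensional $L^4$ bound in (10).

Summing over $K$ proves the claim.

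Together with (11), for unit waves $u$ in block $N$ and $u_K$ in block $K$, this gives
$$\sum_{K\le N}K^{-s}\|uu_K\|_{L^2}\lesssim N^{-1}\sum_{K\le N}K^{\frac12-s}+N^{-\frac14-s}\lesssim N^{-1}+N^{-\frac14-s}.$$
In (14) use $I\le\|u_1u_3\|_{L^2}\|u_2u_4\|_{L^2}$. The sum over $N_3,N_4$ is $\lesssim N^{\varepsilon+1}(N^{-2}+N^{-1/2-2s})\lesssim1$ for $\varepsilon\le\varepsilon_*$. This holds for every $s>1/4$, so Theorem 2 applies.

Optimality follows from choices 1 and 3 of Section 6. In the latter take $E_j=[N,N+N^{-1/2}]\times[0,1]$. ∎

### (b) The gauged derivative NLS

We use Takaoka's theorem [Tk]: for $s>1/2$ this equation is solved by contraction in $X^{s,b}$ for some $b>1/2$, on a time interval depending on $\|w_0\|_{H^s}$. Thus the profile $v$ is the restriction of an element of $H^b(\mathbb R;H^s)$, with Lipschitz and analytic dependence on the data. By Cauchy–Schwarz, $H^b(\mathbb R;H^s)\subset W$, so (8) is available.

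The quintic term satisfies $\mathrm P(s,1)$ by Section 5. For the cubic term $\mathcal C$ we have
$$\xi=\xi_1-\xi_2+\xi_3,\qquad m=\mathrm{const}\cdot\xi_2,\qquad\Phi=2(\xi_2-\xi_1)(\xi_2-\xi_3).$$
Take $\varphi\in C_c^\infty(-\frac1{10},\frac1{10})$ equal to $1$ near $0$. Take a smooth $\rho$ supported in $\frac12\le|\xi|\le2$, with $\sum_{N\ge2}\rho(\xi/N)=1$ for $|\xi|\ge2$. Split $m=m_1+m_2$, where
$$m_1=m\sum_{N\ge2}\varphi(\xi_1/N)\rho(\xi_2/N)\varphi(\xi_3/N).$$

**The symbol $m_2$ satisfies $\mathrm P(s,\varepsilon)$ for $0\le\varepsilon\le\varepsilon_*$.** Let $\xi,\xi_1,\xi_2,\xi_3$ lie in blocks $K_0,K_1,K_2,K_3$. By symmetry assume $K_1\ge K_3$. On these blocks $m_2$ is a sum of $O(1)$ tensor products of size $O(K_2)$, so Lemma 7 applies. It vanishes unless $K_0,K_2\lesssim K_1$.

If all four blocks are comparable, (13) gives the coefficient $K_1^{1+\varepsilon-2s}\le1$. Otherwise (12) gives
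$$(K_0/K_1)^{s+\varepsilon}K_1^{\varepsilon-1}K_2^{1-s}K_3^{-s}.$$
For $s\ne1$, summing over $K_2,K_3$ leaves $(K_0/K_1)^{s+\varepsilon}K_1^{\varepsilon-\min\{s,1\}}$. Since $\varepsilon_*\le\min\{s,1\}$, Schur's test finishes the estimate.

For $s=1$, leave the blocks $K_2\ll K_1$ undecomposed. There $m_2=m$, and the differentiated wave has $L^2$ norm at most $\|f_2\|_{H^1}$. The last sentence of Lemma 7 gives the same bound with no logarithm.

**The symbol $m_1$ gains a full derivative.** We make one normal form reduction, an idea used for this equation in [EGT]. Let $\mathcal B$ be the operator with symbol
$$\frac{m_1}{i\Phi}=\sum_{N\ge2}N^{-1}b_0(\xi_1/N,\xi_2/N,\xi_3/N),\qquad b_0\in C_c^\infty(\mathbb R^3).$$
In the $N$-th term, $|\xi|\sim|\xi_2|\sim N$. By Fourier inversion of $b_0$, this term is $N^{-1}$ times an integral of products of translates of the inputs, against a fixed integrable weight. Since $H^s\subset L^\infty$, it follows that $\mathcal B:(H^s)^3\to H^{s+1}$ is bounded.

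The contribution of $m_1$ to the Duhamel integral equals
$$\mathcal B_{t'}[v,v,v]\Big|_0^t-\int_0^t\big(\mathcal B_{t'}[\partial_tv,v,v]+\mathcal B_{t'}[v,\partial_tv,v]+\mathcal B_{t'}[v,v,\partial_tv]\big)\,dt'.$$
This identity is valid on each output block. Indeed, $\mathcal C:(H^s)^3\to H^{s-1}$ is bounded, so $v\in C^1_tH^{s-1}$, and only bounded input frequencies contribute to a given output block.

The boundary terms lie in $C_tH^{s+1}$. So do the terms coming from the quintic part of $\partial_tv$, because $H^s$ is an algebra.

The cubic part of $\partial_tv$ produces quintilinear operators, and we check $\mathrm P(s,1)$ for them. Pair with a test function in block $N_0$. Only $O(1)$ terms of $\mathcal B$ contribute. Each gives $N_0^{-1}$ times an integral of products of six translated free waves, one of them differentiated. Ordering the six blocks as in Lemma 7, the weight is at most
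$$N_0^{2s+1}\cdot N_0^{-1}\cdot N\prod_{j=1}^6N_j^{-s}\lesssim N\prod_{j\ge3}N_j^{-s}.$$
This is the sum (14) with $d=1$, $\ell=2$, $k=5$, $n=1$ and $\varepsilon=0$. For these parameters $\varepsilon_1=0$, $\varepsilon_2=4s-1>0$ and $\varepsilon_3=2s-\frac12>0$. The proof of (14) used only $\varepsilon\le\min_i\varepsilon_i$, so it applies.

By (8), the quintilinear terms are bounded from $W^5$ to $C_tH^{s+1}$. All our bounds are multilinear, so the dependence on the data is Lipschitz.

**Optimality.** The cubic Picard iterate involves only $\mathcal C$, so we argue as in Section 6, with $\xi_2>0$ in place of $Q$.

- The choice $E_1=[N,N+1]$, $E_2=E_3=[1,2]$, $t=c/N$ gives $\varepsilon\le1$.
- The choice $E_1=E_2=E_3=[N,N+1]$, $t=c$ gives $\varepsilon\le2s-1$. ∎
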